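\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\dL}{d_{\mathfrak{L}}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\Cl}{Cl}

\title{A short proof of the multivariate Gnedenko law of large numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fresen proved that the convex hull of $n$ independent points with a common
log-concave density is, with high probability, close to the floating body
$F_{1/n}$ in the logarithmic Hausdorff distance. We give a short proof in which
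both bodies are trapped between a level set of the density and a slightly
smaller homothetic copy of that set. The argument consists of one change of
variables and a union bound over facets. It uses no nets, no polar bodies and
no one-dimensional estimates.
\end{abstract}

\section{Introduction}

Gnedenko \cite{Gn} determined when the maximum of a large real sample is
asymptotically deterministic. Suppose, for example, that $J$ is a continuous,
strictly increasing distribution function such that
\[
\lim_{u\to\infty}\frac{1-J(\lambda u)}{1-J(u)}=0\qquad\text{for every }\lambda>1 .
\]
Then an i.i.d.\ sample $(\gamma_i)_1^n$ from $J$ satisfies
\[
\frac{\max\{\gamma_i\}_1^n}{J^{-1}(1-1/n)}\longrightarrow 1
\qquad\text{in probability.}
\]
If the left tail decays in the same way, the interval spanned by the sample is
therefore close to the interval between two extreme quantiles.

In $\R^d$ the first interval becomes a random polytope and the second becomes a
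floating body. For the uniform distribution on a convex body, the link between
these objects goes back to B\'ar\'any and Larman \cite{BL}; see also Sch\"utt
and Werner \cite{SW}. Fresen \cite{Fr} established it for every log-concave
density, with bounds that depend only on the dimension and the sample size.
Fresen and Vitale \cite{FV} later found a shorter proof with better estimates.
Both proofs study the maximum of the sample in one direction at a time and then
pass to all directions by means of a net.

In this paper we prove the theorem by working with the density itself. The
sample rarely visits the region where the density is very small, and this gives
a convex set that contains the polytope. If that set is shrunk a little, every
half-space that meets it has measure well above $1/n$. Such a half-space is
unlikely to be cut off by a facet, so the polytope contains the shrunken set.
The same two facts locate the floating body.

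\section{Main results}

Let $\mu$ be a probability measure on $\R^d$ with a log-concave density $f$,
let $(x_i)_1^n$ be an i.i.d.\ sample from $\mu$, and put
$P_n=\conv\{x_i\}_1^n$. Following \cite{Fr}, we write
\[
\widetilde f(x)=\inf\{\mu(\HH):\HH\text{ is an open half-space containing }x\},
\qquad
F_\delta=\{x\in\R^d:\widetilde f(x)\ge\delta\},
\]
and call $F_\delta$ the \emph{floating body}. The \emph{logarithmic Hausdorff
distance} between two convex bodies is
\[
\dL(K,K')=\inf\bigl\{\lambda\ge1:\exists x\in\inter(K\cap K'),\
\lambda^{-1}(K'-x)+x\subset K\subset\lambda(K'-x)+x\bigr\},
\]
with $\inf\varnothing=\infty$.

\begin{theorem}\label{main}
Let $d\in\mathbb N$, $q\ge1$ and $n\ge16$ satisfy
\begin{equation}\label{range}
\log n\ge12(d+q)\log\log n .
\end{equation}
For every probability measure $\mu$ on $\R^d$ with a log-concave density, with
probability at least $1-(\log n)^{-q}$,
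\begin{equation}\label{bound}
\dL(P_n,F_{1/n})\le1+12(d+q)\frac{\log\log n}{\log n}.
\end{equation}
\end{theorem}

The main theorem of \cite{Fr} (Theorem 1 there) says that, for universal
constants $c,c',\widetilde c>0$ and all $n\ge c\exp\exp(5d)+c'\exp(q^3)$, the
bound \eqref{bound} holds with $\widetilde c\,d(d+q)$ in place of $12(d+q)$ and
with probability at least $1-3^{d+3}(\log n)^{-q}$. Theorem \ref{main} implies
this, with $\widetilde c=12$ and $c'=1$. Indeed, if $c\ge1$, the hypothesis on
$n$ gives $d\le\log\log n$ and $q\le(\log n)^{1/3}$. Hence \eqref{range} holds
as soon as $n$ exceeds a universal constant, and a large choice of $c$ ensures
that it does.

We obtain Theorem \ref{main} by choosing the parameter $t$ in the following
statement, which names the set that traps both bodies.

\begin{theorem}\label{sandwich}
Suppose that the centroid of $\mu$ is the origin. Let $0<t<1/3$, assume that
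$M=t^dn^t>1$, and set
\[
D=\Cl\bigl\{x\in\R^d:f(x)\ge n^{-1/(1-2t)}\sup f\bigr\},
\]
where $\Cl$ denotes closure. Then $0\in\inter(D)$ and
\begin{equation}\label{F}
(1-3t)D\subset F_{1/n}\subset D .
\end{equation}
With probability at least $1-M^{-1}-2n^de^{-M/2}$ we also have
\begin{equation}\label{P}
(1-3t)D\subset P_n\subset D .
\end{equation}
\end{theorem}

The two factors in $M$ explain the proof. Moving a point toward the origin by a
fraction $t$ improves our lower bound on the density by a factor of about
$n^t$. Turning a bound on the density into a bound on measure costs a factor
$t^d$. The gain outweighs the cost once $t$ is a suitable multiple of
$d\log\log n/\log n$.

The closest earlier work is \cite{FV}. Up to the values of the constants,
Theorem \ref{main} follows from Theorem 1 and Corollary 2 of that paper, so our
contribution is the proof and not the order of the estimate. The argument in
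\cite{FV} runs through the expected convex hull $\mathbb EP_n$ and has three
parts. The first is a two-sided concentration inequality for the maximum of
each marginal, which rests on the log-concavity of the marginal, of its two
tails and of the law of the maximum. The second is a net on the boundary of the
nonsymmetric polar body $(\mathbb EP_n)^\circ$, with a series expansion in
points of the net. The third is a comparison of $\mathbb EP_n$ with $F_{1/n}$.
None of these is needed here. Their place is taken by Lemmas \ref{density} and
\ref{facets}, each of which is proved in a few lines.

The ingredients also have precedents. Level sets of $f$ were already compared
with floating bodies in \cite{Fr}. Lemma \ref{facets} is the facet-counting
argument of Dyer, F\"uredi and McDiarmid \cite{DFM}, now a standard tool for
volume thresholds \cite{CTV,BGP}. The first estimate in Lemma \ref{density} is
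of a known type; its proof for $t=1/2$ appears in a remark of Giannopoulos and
Tziotziou \cite{GT}, who credit it to their referee. The second estimate is a
close relative of an inclusion in \cite{GT} that places a shrunken level set of
$f$ inside a level set of the Cram\'er transform.

\section{Background}

A function $f:\R^d\to[0,\infty)$ is log-concave if
\[
f\bigl((1-t)x+ty\bigr)\ge f(x)^{1-t}f(y)^t\qquad(x,y\in\R^d,\ 0<t<1).
\]
The sets $\{f\ge s\}$ are then convex. A log-concave probability density is
bounded by $ae^{-b\|x\|_2}$ for some $a,b>0$ \cite[Lemma 2.2.1]{BGVV}. In
particular it is bounded, it has a centroid, and the set $D$ in Theorem
\ref{sandwich} is compact. The set $F_\delta$ is closed and convex, because its
complement is the union of the open half-spaces of measure less than $\delta$.

The only other result that we quote is Gr\"unbaum's inequality \cite{Gr}, in
the form given in \cite[Lemma 5.12]{LV}: if $\mu$ has a log-concave density,
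then
\begin{equation}\label{grunbaum}
\mu(\HH)\ge e^{-1}\quad\text{for every half-space $\HH$ whose closure contains
the centroid of $\mu$.}
\end{equation}
A much weaker bound would be enough; see Remark \ref{centerpoint}.

\section{Main proofs}

We use two lemmas, whose proofs are given in Section \ref{tech}.

\begin{lemma}\label{density}
Let $\mu$ have centroid $0$ and a log-concave density $f$ with $\sup f=1$. For
all $0<t<1$, $s>0$ and $x\in\R^d$,
\begin{align}
\mu\{f<s\}&\le t^{-d}s^{1-t},\label{tail}\\
\widetilde f\bigl((1-t)x\bigr)&\ge e^{-1}t^df(x)^{1-t}.\label{depth}
\end{align}
\end{lemma}

\begin{lemma}\label{facets}
Let $\mu$ be any absolutely continuous probability measure on $\R^d$. For
$n\ge d+1$ and $0<\delta<1$,
\[
\Prob\{F_\delta\not\subset P_n\}\le2\binom nd(1-\delta)^{n-d}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{sandwich}]
The statement is invariant under dilations of $\R^d$, so we may assume that
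$\sup f=1$. From $1<M<3^{-d}n$ we get $M<n$ and $n>3^d>2d$. Put
$s=n^{-1/(1-2t)}$. Since $t/(1-2t)\ge t$,
\[
s^{1-t}\le n^{-1-t}\qquad\text{and}\qquad s^{1-3t}\ge n^{-1+t}.
\]
Apply \eqref{tail} with parameter $t$ and \eqref{depth} with parameter $3t$. As
$3^d>e$ and $F_{M/n}$ is closed, we obtain
\begin{equation}\label{key}
\mu(\R^d\setminus D)\le\frac1{Mn}\qquad\text{and}\qquad
(1-3t)D\subset F_{M/n}.
\end{equation}

By the first relation, every half-space disjoint from $D$ has measure less than
$1/n$. Each point outside the closed convex set $D$ lies in an open half-space
of this kind, so $F_{1/n}\subset D$. If the origin were not interior to $D$,
it would lie on the boundary of such a half-space, which is impossible by
\eqref{grunbaum} since $1/n<e^{-1}$. The second relation and the inclusion
$F_{M/n}\subset F_{1/n}$ complete the proof of \eqref{F}.

Finally, \eqref{key} and Lemma \ref{facets} give
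\begin{align*}
\Prob\{P_n\not\subset D\}&\le n\,\mu(\R^d\setminus D)\le M^{-1},\\
\Prob\{(1-3t)D\not\subset P_n\}&\le2n^d(1-M/n)^{n-d}\le2n^de^{-M/2},
\end{align*}
where the last step uses $n-d\ge n/2$. This proves \eqref{P}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Translate $\mu$ so that its centroid is the origin. Write $L=\log n$ and take
\[
t=\frac{2(d+q)\log L}{L}.
\]
Since $n\ge16$ we have $\log L\ge1$, so \eqref{range} gives
$L\ge12(d+q)\ge24$ and $1/L\le t\le1/6$. Therefore
\[
M=t^dn^t\ge L^{-d}L^{2(d+q)}=L^{d+2q}\ge L^3 .
\]
In particular $n^d=e^{dL}\le e^{L^2}\le e^{M/4}$, and \eqref{P} fails with
probability at most
\[
M^{-1}+2e^{-M/4}\le9M^{-1}\le L^{-q}.
\]
When \eqref{P} holds, we combine it with \eqref{F} and find that
$0\in\inter(P_n\cap F_{1/n})$ and
\[
(1-3t)F_{1/n}\subset P_n\subset(1-3t)^{-1}F_{1/n}.
\]
Thus $\dL(P_n,F_{1/n})\le(1-3t)^{-1}\le1+6t$, which is \eqref{bound}.
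\end{proof}

\section{Technical lemmas}\label{tech}

\begin{proof}[Proof of Lemma \ref{density}]
We may assume that $f(x)>0$. For a Borel set $A\subset\R^d$, a change of
variables and the definition of log-concavity give
\begin{equation}\label{change}
\mu\bigl((1-t)x+tA\bigr)=t^d\int_Af\bigl((1-t)x+ty\bigr)\,dy
\ge t^df(x)^{1-t}\int_Af(y)^t\,dy .
\end{equation}

First take $A=\R^d$. The left-hand side equals $1$, and the supremum over $x$
yields $\int f^t\le t^{-d}$. Hence
\[
\mu\{f<s\}=\int_{\{f<s\}}f^{1-t}f^t\le s^{1-t}t^{-d},
\]
which is \eqref{tail}.

Next, an open half-space containing $(1-t)x$ has the form $(1-t)x+tA$, where
$A$ is an open half-space containing the origin. Since $f\le1$, inequality
\eqref{grunbaum} gives $\int_Af^t\ge\mu(A)\ge e^{-1}$, and \eqref{change}
becomes \eqref{depth}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{facets}]
Almost surely, every $d+1$ of the sample points are affinely independent, so
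$P_n$ has nonempty interior and each of its facets lies in the hyperplane
through some $d$ sample points. Suppose that $x\in F_\delta\setminus P_n$. One
of these facet hyperplanes bounds an open half-space $\HH$ that contains $x$
and no sample point, and $\mu(\HH)\ge\delta$ because $x\in F_\delta$.

Now fix $d$ indices and condition on the corresponding points. The hyperplane
through them bounds two open half-spaces. If one of these has measure at least
$\delta$, the other $n-d$ points all avoid it with probability at most
$(1-\delta)^{n-d}$. Summing over the two sides and the $\binom nd$ choices of
indices proves the lemma.
\end{proof}

\begin{remark}\label{centerpoint}
The proofs work without other changes if $e^{-1}$ is replaced by $3^{-d}$ in
\eqref{grunbaum} and \eqref{depth}. This is because $3^{-d}(3t)^d=t^d$ and
$1/n<3^{-d}$. Instead of the centroid one may therefore use any point through
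which all half-spaces have measure at least $1/(d+1)$. Every probability
measure has such a point, by the centerpoint theorem \cite{Ra}. With this
choice, Lemma \ref{density} uses nothing about log-concave functions beyond
their definition.
\end{remark}

\section{Optimality}

This section is not needed for the results above. It shows that the short
argument loses only a constant factor: for every $d$ and $q$, Theorem
\ref{main} becomes false if the constant $12$ in \eqref{bound} is replaced by a
number smaller than $1/20$. As in \cite{Fr}, the example is Gaussian.

\begin{proposition}
Fix $d\in\mathbb N$ and $q\ge1$, and let $\mu$ be the standard normal
distribution on $\R^d$. There is a constant $c_d>0$ such that, for all
sufficiently large $n$, with probability at least $c_d(\log n)^{1/2-q}$,
\[
\dL(P_n,F_{1/n})\ge1+\frac{d+q}{20}\cdot\frac{\log\log n}{\log n}.
\]
\end{proposition}

\begin{proof}
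Let $L=\log n$, and define $r,R>0$ by
\[
r^2=2L-\log L,\qquad R^2=2L+(d+2q-3)\log L .
\]
A half-space at distance $r$ from the origin has measure at most
$e^{-r^2/2}/(r\sqrt{2\pi})<1/n$. Hence $F_{1/n}$ lies in the Euclidean ball
$rB_2^d$. Integration in polar coordinates shows that, as $n\to\infty$,
\[
\Prob\{\|x_1\|_2>R\}\sim a_dR^{d-2}e^{-R^2/2}\sim b_d\,n^{-1}L^{1/2-q}
\]
with $a_d,b_d>0$. Since $L^{1/2-q}\to0$, the probability that some sample point
has norm greater than $R$ is asymptotic to $b_dL^{1/2-q}$.

Suppose that this event occurs, and that $P_n\subset\lambda(F_{1/n}-x)+x$ for
some $\lambda\ge1$ and $x\in F_{1/n}$. The set on the right lies in
$(2\lambda-1)rB_2^d$, so
\[
\lambda-1\ge\frac12\Bigl(\frac Rr-1\Bigr)=\frac{R^2-r^2}{2r(R+r)}
\sim\frac{d+2q-2}{8}\cdot\frac{\log L}{L}.
\]
The claim follows because $d+2q-2\ge(d+q)/2$.
\end{proof}

\end{document}
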